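\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Nonvanishing fails for tangent bundles of Fano manifolds]{Fano manifolds with pseudo-effective tangent bundle and no symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to the nonvanishing problem for tangent bundles of Fano manifolds.
In every dimension $n\geq 58$, we construct a Fano manifold $X$ of Picard number three such that the tautological line bundle on $\PP(T_X)$ is pseudo-effective, while no positive symmetric power of $T_X$ has a nonzero section.
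We also construct rational projective manifolds with these two properties in every dimension $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares numerical positivity of the tangent bundle with the existence of holomorphic symmetric tensors.
Let $X$ be a complex projective manifold and let $E$ be a vector bundle on $X$.
We call $E$ {\it pseudo-effective} if the line bundle $\OO_{\PP(E)}(1)$ is pseudo-effective.
This holds whenever $H^0(X,S^mE)\neq 0$ for some $m\geq 1$.
The converse fails for general $E$, and a {\it nonvanishing problem} asks whether it holds for a bundle canonically attached to $X$.
For $E=K_X$ this is the nonvanishing problem of minimal model theory, and H\"oring and Peternell \cite{HP} formulated it for bundles of differential forms.
We consider the tangent bundle:
\begin{center}
{\it If $T_X$ is pseudo-effective, is $H^0(X,S^mT_X)\neq 0$ for some $m\geq 1$?}
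\end{center}

Some hypothesis on $X$ is necessary.
On Mumford's ruled surface over a curve of genus at least two (\cite[Example I.10.6]{Har}), the relative tangent bundle is nef and there are no nonzero symmetric tensors of positive degree.
This example comes from a unitary representation of the fundamental group of the base curve.
It leaves open two natural classes.
For manifolds that are not uniruled, a positive answer was obtained in dimension two by Jia, Lee and Zhong \cite{JLZ} and was conjectured in general by Beauville and Liu \cite{BL}.
The other class is that of rationally connected manifolds, and in particular Fano manifolds.
Here H\"oring, Liu and Shao \cite{HLS} obtained a positive answer for del Pezzo surfaces, del Pezzo threefolds and smooth hypersurfaces.
A Fano manifold is simply connected, and every pseudo-effective line bundle on it has an effective multiple, so nothing like Mumford's example can occur.
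As far as we know, the problem has remained open for Fano manifolds.
Our first main result settles it.

\begin{theorem}\label{Main1}
For every $n\geq 58$ there is a rational Fano manifold $X$ of dimension $n$ and Picard number three such that $T_X$ is pseudo-effective and
\[H^0(X,S^mT_X)=0\quad\text{for all } m\geq 1.\]
\end{theorem}

The manifold is explicit. It is a projective bundle over a product of two projective spaces, and it carries a fixed line bundle $A$ with $H^0(X,S^mT_X\otimes A)\neq0$ for all $m\equiv 1 \pmod 4$.

The proof has two steps.
We first define a rational map $\phi$ on a split projective bundle $P$ over a projective space, starting from sixteen points $p_1,\ldots,p_{16}$ of the plane.
A nonzero tensor of degree $m$ on $P$ that is tangent to the fibers of $\phi$ produces a plane curve of degree $m$ whose multiplicities at the $p_i$ add up to at least $4m$.
By a theorem of Nagata \cite{Nag}, no such curve exists if the points are very general.
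On the other hand, there are curves which miss this bound by only $4$, and they produce twisted tensors.

Of course $P$ has many other tensors, and the second step removes them.
We let $X\to P$ be a family of cubic hypersurfaces whose coefficients are the components of $\phi$.
A smooth cubic has no symmetric tensors, so a tensor on $X$ is determined by its image on $P$.
The existence of the tensor forces the tangent sequence along a fiber to split in the directions that this image involves.
Thus the image is tangent to the kernel of the Kodaira--Spencer map, that is, to the fibers of $\phi$.
The degrees can be chosen so that $X$ is smooth and Fano, in spite of the base locus of $\phi$.

The vector fields in the first step are those of Nagata's counterexample to Hilbert's fourteenth problem.
The dictionary with plane curves is of the kind found in \cite{Nag}, \cite{Muk} and, for toric vector bundles, in \cite{GHPS}.
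What is new here is the passage from these objects to the whole tangent bundle of a Fano manifold.

Our second main result shows that, without the Fano condition, there are rational examples of small dimension.

\begin{theorem}\label{Main2}
For every $n\geq 3$ there is a rational projective manifold $X$ of dimension $n$ such that $T_X$ is pseudo-effective and $H^0(X,S^mT_X)=0$ for all $m\geq1$.
\end{theorem}

We have not tried to minimize the number $58$.
We do not decide the problem for Fano manifolds of Picard number at most two or for rational surfaces.
We also note that \cite{HIM} uses the word pseudo-effective for a stronger condition, which is not considered here.

Section \ref{Prelim} contains a lemma on symmetric powers of extensions and the two results that we quote from the literature.
In Section \ref{Foliation} we study the tensors tangent to the fibers of $\phi$.
Theorem \ref{Main1} is proved in Section \ref{Fano} and Theorem \ref{Main2} in Section \ref{Rational}.

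\section{Symmetric powers of extensions and plane curves with multiple points}\label{Prelim}

\subsection*{\indent Notation.}
All varieties are defined over $\C$.
We write $\PP(E)$ for the bundle of one-dimensional quotients of $E$, so that the direct image of $\OO_{\PP(E)}(m)$ is $S^mE$ for $m\geq 0$.
We use the same symbol for a line bundle or divisor class and for its pull-backs.
A {\it very general} point of a variety is a point outside a suitable countable union of proper closed subsets.
For a multi-index $\beta$ we put $|\beta|=\sum\beta_i$.

\subsection{Symmetric powers}
We shall check pseudo-effectivity in the following way.

\begin{lemma}\label{psef}
Let $E$ be a vector bundle and $A$ a line bundle on a projective manifold $X$.
If $H^0(X,S^mE\otimes A)\neq0$ for infinitely many $m$, then $E$ is pseudo-effective.
\end{lemma}

\begin{proof}
For these $m$ the class $c_1(\OO_{\PP(E)}(1))+\frac1m c_1(A)$ is effective. Let $m\to\infty$.
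\end{proof}

The next lemma says that a section of a symmetric power forces part of an extension to split.
It is an elementary algebraic counterpart of the splitting phenomena for singular metrics in \cite[Example 1.7]{DPS} and \cite[Theorem 1.4]{Hos}.

\begin{lemma}\label{split}
Let $F$ be a projective manifold, let $U$ be a finite-dimensional vector space, and let
\[0\longrightarrow E'\longrightarrow E\longrightarrow U\otimes\OO_F\longrightarrow0\]
be an exact sequence of vector bundles with connecting map $\delta\colon U\to H^1(F,E')$.
Let $\rho\colon H^0(F,S^mE)\to S^mU$ be the induced map, where $m\geq1$.

$(1)$ The image of $\rho$ is contained in $S^m(\ker\delta)$.

$(2)$ If $H^0(F,S^jE')=0$ for $1\leq j\leq m$, then $\rho$ is injective.
\end{lemma}

\begin{proof}
Let $\mathcal{F}^j\subset S^mE$ be the image of $S^jE'\otimes S^{m-j}E$, and put $\mathcal{F}^{m+1}=0$.
Then $\mathcal{F}^j/\mathcal{F}^{j+1}\cong S^jE'\otimes S^{m-j}U$, which gives (2).

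To prove (1), choose a basis $t_1,\ldots,t_r$ of $U$ such that $t_1,\ldots,t_k$ is a basis of $\ker\delta$.
On the members $V_\alpha$ of a fine open covering of $F$, choose lifts $t_{i,\alpha}$ of $t_i$ to $E$.
For $q=q(t_1,\ldots,t_r)\in S^mU$, we have on $V_\alpha\cap V_\beta$
\[q(t_{1,\beta},\ldots,t_{r,\beta})-q(t_{1,\alpha},\ldots,t_{r,\alpha})\equiv\sum_i (t_{i,\beta}-t_{i,\alpha})\otimes\frac{\partial q}{\partial t_i}\pmod{\mathcal{F}^2}.\]
Hence the obstruction to lifting $q$ to a section of $S^mE/\mathcal{F}^2$ is
\[\sum_i\delta(t_i)\otimes\frac{\partial q}{\partial t_i}\in H^1(F,E')\otimes S^{m-1}U.\]
It vanishes if $q$ is in the image of $\rho$.
Since $\delta(t_{k+1}),\ldots,\delta(t_r)$ are linearly independent, $q$ then does not involve $t_{k+1},\ldots,t_r$.
\end{proof}

For the hypothesis of (2) we use the following special case of a theorem of H\"oring, Liu and Shao.

\begin{theorem}[{\cite[Theorem 1.4]{HLS}}]\label{cubic}
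If $F$ is a smooth cubic hypersurface of dimension at least two, then $H^0(F,S^jT_F)=0$ for all $j\geq1$.
\end{theorem}

\subsection{Sixteen points in the plane}
For a nonzero ternary form $Q$ and $p\in\PP^2$, let $\mult_pQ$ be the order of vanishing of $Q$ at $p$.

\begin{theorem}[{Nagata \cite[Section 3]{Nag}}]\label{Nagata}
Let $(p_1,\ldots,p_{16})\in(\PP^2)^{16}$ be very general.
If a nonzero form of degree $m\geq1$ has multiplicity at least $\mu$ at every $p_i$, then $m>4\mu$.
\end{theorem}

We need this with unequal multiplicities, together with the fact that it is nearly sharp. Both are well known.

\begin{corollary}\label{points}
Let $(p_1,\ldots,p_{16})\in(\PP^2)^{16}$ be very general.

$(1)$ Every nonzero form $Q$ of degree $m\geq1$ satisfies $\sum_i\mult_{p_i}Q<4m$.

$(2)$ For every integer $\mu\geq0$ there is a nonzero form of degree $4\mu+1$ with multiplicity at least $\mu$ at every $p_i$.
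\end{corollary}

\begin{proof}
(1) Given $m$ and $\mu_1,\ldots,\mu_{16}$, the configurations admitting a nonzero form of degree $m$ with multiplicities at least $\mu_i$ form a closed set.
If it contains a very general configuration, it is all of $(\PP^2)^{16}$.
In that case there is also such a form for each cyclic permutation of the $\mu_i$.
The product of these sixteen forms has degree $16m$ and multiplicity at least $\sum\mu_i$ at every point.
Thus $16m>4\sum\mu_i$ by Theorem \ref{Nagata}.

(2) The space of forms of degree $4\mu+1$ has dimension $8\mu^2+10\mu+3$, and we impose $8\mu^2+8\mu$ linear conditions.
\end{proof}

\section{Tensors tangent to a foliation on a projective bundle}\label{Foliation}

Let $\Lambda=\C^3$. We regard $S^m\Lambda$ as the space of forms of degree $m$ on $\Lambda^*$.
Fix nonzero $\ell_1,\ldots,\ell_{16}\in\Lambda^*$ such that the points $p_i=[\ell_i]$ satisfy Corollary \ref{points}.
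They are not collinear, so the map
\[\ell=(\ell_1,\ldots,\ell_{16})\colon\Lambda\longrightarrow\C^{16}\]
is injective.
Fix a $13\times16$ matrix $(c_{ki})$ whose kernel is $\ell(\Lambda)$.

Let $e_1,\ldots,e_{16}$ be the standard basis of $\C^{16}$.
For $Q\in S^m\Lambda$, we denote by $R_Q\in S^m\C^{16}$ its image under $S^m\ell$. This is a polynomial in $e_1,\ldots,e_{16}$.

\begin{lemma}\label{dictionary}
If $Q\neq0$, the degree of $R_Q$ in the variable $e_i$ is $m-\mult_{p_i}Q$.
\end{lemma}

\begin{proof}
For $\lambda_1,\ldots,\lambda_{16}\in\C$ we have $R_Q(\lambda_1,\ldots,\lambda_{16})=Q(\sum_j\lambda_j\ell_j)$.
The $\ell_j$ span $\Lambda^*$, so the degree in question is the degree in $\tau$ of $Q(p+\tau\ell_i)$ for general $p\in\Lambda^*$.
In coordinates in which $\ell_i=(1,0,0)$, this is the degree of $Q$ in the first variable, which equals $m-\mult_{p_i}Q$.
\end{proof}

Let $N\geq16$ and $s\geq0$ be integers, and let $y_0,\ldots,y_N$ be homogeneous coordinates on $\PP^N$. Put
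\[\mathcal{E}=\OO(12)\oplus\OO(1)^{\oplus16}\oplus\OO^{\oplus(s+1)},\qquad P=\PP(\mathcal{E})\longrightarrow\PP^N.\]
Let $H$ be the hyperplane class of $\PP^N$ and $\eta$ the tautological class of $P$.
The classes $\eta$ and $H$ are nef, $\eta+H$ is ample, and
\begin{equation}\label{KP}
\dim P=N+s+17,\qquad -K_P=(s+18)\eta+(N-27)H.
\end{equation}
The summands of $\mathcal{E}$ give fiber coordinates
\begin{gather*}
x_0\in H^0(P,\eta-12H),\qquad x_1,\ldots,x_{16}\in H^0(P,\eta-H),\\
z_0,\ldots,z_s\in H^0(P,\eta).
\end{gather*}
Put $b=N+s+14$, and let $a_0,\ldots,a_b\in H^0(P,\eta)$ be the following sections, in this order:
\begin{equation}\label{sections}
z_0,\ldots,z_s;\qquad \sum_{i=1}^{16}c_{ki}y_ix_i\quad(1\leq k\leq13);\qquad x_0y_N^{12},\ldots,x_0y_1^{12},x_0y_0^{12}.
\end{equation}

On the open set $P^\circ=\{x_0y_0y_1\cdots y_N\neq0\}$ we normalize $x_0=y_0=1$.
The remaining $x_i,y_i,z_j$ are then coordinates on $P^\circ$, and $a_b=1$. Consider
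\[\phi=(a_0,\ldots,a_{b-1})\colon P^\circ\longrightarrow\C^b.\]
The kernel of $d\phi$ is defined by $dy_i=0$, $dz_j=0$ and $\sum_ic_{ki}y_i\,dx_i=0$.
Hence it is the rank three bundle spanned by the vector fields
\begin{equation}\label{theta}
\theta_v=\sum_{i=1}^{16}\frac{\ell_i(v)}{y_i}\frac{\partial}{\partial x_i}\qquad(v\in\Lambda).
\end{equation}
We call a section of $S^mT_P$, possibly twisted by a line bundle, {\it $\phi$-vertical} if it takes values in $S^m(\ker d\phi)$ on $P^\circ$.

\begin{proposition}\label{vertical}
Let $m\geq1$.

$(1)$ The bundle $S^mT_P$ has no nonzero $\phi$-vertical global section.

$(2)$ If $m\equiv1\pmod 4$, then $S^mT_P\otimes\OO(4H)$ has a nonzero $\phi$-vertical global section.
\end{proposition}

\begin{proof}
In the relative Euler sequence
\[0\longrightarrow\OO_P\longrightarrow\OO(\eta-12H)\oplus\OO(\eta-H)^{\oplus16}\oplus\OO(\eta)^{\oplus(s+1)}\longrightarrow T_{P/\PP^N}\longrightarrow0,\]
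the first map is given by the fiber coordinates.
Restricting the second map to the middle summands, we obtain
\[\Theta\colon\C^{16}\otimes\OO(\eta-H)\longrightarrow T_P,\qquad e_i\longmapsto\partial/\partial x_i.\]
It is the inclusion of a subbundle outside $\{x_0=z_0=\cdots=z_s=0\}$, a set of codimension $s+2\geq2$.
For $y\in(\C^*)^{N+1}$, let $D_y$ be the automorphism of $\C^{16}$ with $D_ye_i=y_ie_i$, and put $\Lambda_y=D_y^{-1}\ell(\Lambda)$.
By \eqref{theta}, at a point of $P^\circ$ over $[y]$ the map $\Theta$ identifies $\Lambda_y\otimes\OO(\eta-H)$ with $\ker d\phi$.

(1) Suppose that $S^mT_P$ has a nonzero $\phi$-vertical section.
Outside a set of codimension at least two, it takes values in the subbundle defined by $S^m\Theta$.
By Hartogs' theorem it is the image of a nonzero element of
\[H^0(P,m(\eta-H))\otimes S^m\C^{16}=H^0(\PP^N,S^m\mathcal{E}\otimes\OO(-m))\otimes S^m\C^{16}.\]
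Expand this element in the monomials of degree $m$ in the fiber coordinates, and let $T(y)$ be a nonzero coefficient.
Every summand of $S^m\mathcal{E}\otimes\OO(-m)$ has degree at most $11m$, so
\[T(y)=\sum_{|\gamma|=m}T_\gamma(y)e^\gamma,\]
where the $T_\gamma$ are forms of a common degree $d\leq11m$.
The subspace $\Lambda_y$ does not depend on the fiber coordinates.
Therefore $T(y)\in S^m\Lambda_y$ for all $y\in(\C^*)^{N+1}$.
Applying $D_y$, we see that
\[\sum_\gamma T_\gamma(y)\,y_1^{\gamma_1}\cdots y_{16}^{\gamma_{16}}e^\gamma\]
is a nonzero form of degree $d+m$ in $y$ with values in the fixed subspace $S^m(\ell(\Lambda))$.
Hence it equals $\sum_{|\beta|=d+m}y^\beta R_{Q_\beta}$ with $Q_\beta\in S^m\Lambda$.

Choose $\beta=(\beta_0,\ldots,\beta_N)$ with $Q_\beta\neq0$.
The coefficient of $e^\gamma$ above is divisible by $y_i^{\gamma_i}$, so every monomial $e^\gamma$ occurring in $R_{Q_\beta}$ has $\gamma_i\leq\beta_i$ for $1\leq i\leq16$.
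Lemma \ref{dictionary} now gives
\[\sum_{i=1}^{16}\mult_{p_i}Q_\beta\geq16m-\sum_{i=1}^{16}\beta_i\geq16m-(d+m)\geq4m.\]
This contradicts Corollary \ref{points} (1).

(2) Write $m=4\mu+1$ and take a form $Q$ as in Corollary \ref{points} (2).
By Lemma \ref{dictionary}, $R_Q$ has degree at most $3\mu+1$ in each variable. Thus
\[T(y)=(y_1\cdots y_{16})^{3\mu+1}R_Q(e_1/y_1,\ldots,e_{16}/y_{16})\]
is a nonzero polynomial in $y$.
It is homogeneous of degree $16(3\mu+1)-m=11m+4$, and $T(y)\in S^m\Lambda_y$ for $y\in(\C^*)^{N+1}$.
The coefficients of $x_0^mT(y)$ are sections of
\[m(\eta-12H)+(11m+4)H=m(\eta-H)+4H.\]
The image of $x_0^mT(y)$ under $S^m\Theta$ is the required section.
\end{proof}

\section{Construction of the Fano manifolds}\label{Fano}

We keep the notation of Section \ref{Foliation} and assume from now on that
\begin{equation}\label{numbers}
N\geq28,\qquad s\geq7,\qquad b=N+s+14\leq\binom{s+1}{3}.
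\end{equation}
Let $w_0,\ldots,w_s$ be homogeneous coordinates on $\PP^s$, and let $G$ be its hyperplane class.
For cubic forms $f_0,\ldots,f_b$ in $w$, we define
\[X=\Bigl\{\sum_{\nu=0}^ba_\nu f_\nu(w)=0\Bigr\}\subset P\times\PP^s,\]
and denote by $\pi\colon X\to P$ the projection.

\begin{theorem}\label{precise}
For general $f_0,\ldots,f_b$, the following hold.

$(1)$ $X$ is a rational Fano manifold of dimension $N+2s+16$ and Picard number three.

$(2)$ $H^0(X,S^mT_X\otimes\OO(4H))\neq0$ for all positive $m\equiv1\pmod4$.

$(3)$ $H^0(X,S^mT_X)=0$ for all $m\geq1$.
\end{theorem}

We first specify the genericity conditions.
For $q\in P^\circ$, put $F_q=\sum_\nu a_\nu(q)f_\nu$. This is the equation of the fiber $X_q\subset\PP^s$.

\begin{lemma}\label{general}
A general tuple $(f_0,\ldots,f_b)$ has the following properties.

{\rm (a)} The forms $f_0,\ldots,f_s$ have no common zero on $\PP^s$.

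{\rm (b)} There is a dense open set $P^{\circ\circ}\subset P^\circ$ such that, for $q\in P^{\circ\circ}$, the cubic $X_q$ is smooth and the forms
\[w_i\frac{\partial F_q}{\partial w_j}\quad(0\leq i,j\leq s),\qquad f_0,\ldots,f_{b-1}\]
are linearly independent.
\end{lemma}

\begin{proof}
Property (a) is clear.
The condition in (b) is open both in $q$ and in the $f_\nu$.
So it suffices to satisfy it for one point $q$ and one tuple.

Let $F=\sum w_j^3$.
Up to a constant factor, the forms $w_i\,\partial F/\partial w_j$ are the distinct monomials $w_iw_j^2$.
By \eqref{numbers}, we can take $f_0,\ldots,f_{b-1}$ to be distinct square-free cubic monomials.
Fix any $q\in P^\circ$ and set $f_b=F-\sum_{\nu<b}a_\nu(q)f_\nu$.
Since $a_b=1$ on $P^\circ$, we have $F_q=F$, and the condition holds at $q$.
\end{proof}

Fix such a tuple.
For $q\in P^{\circ\circ}$, the morphism $\pi$ is smooth along $X_q$, and we have the tangent sequence
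\begin{equation}\label{tangent}
0\longrightarrow T_{X_q}\longrightarrow T_X|_{X_q}\longrightarrow T_qP\otimes\OO_{X_q}\longrightarrow0.
\end{equation}
Its connecting map $\delta_q\colon T_qP\to H^1(X_q,T_{X_q})$ is the Kodaira--Spencer map.

\begin{lemma}\label{KS}
For $q\in P^{\circ\circ}$, we have $\ker\delta_q\subset\ker d\phi_q$.
\end{lemma}

\begin{proof}
A vector $\tau\in\ker\delta_q$ lifts to a section $(\tau,\sigma)$ of $T_X|_{X_q}$, where $\sigma$ is a section of $T_{\PP^s}|_{X_q}$.
We have $H^1(X_q,\OO)=0$, and $H^0(X_q,\OO(1))$ is spanned by the $w_i$.
By the Euler sequence, $\sigma=\sum\sigma_{ij}w_i\,\partial/\partial w_j$ for some constants $\sigma_{ij}$.
Since $(\tau,\sigma)$ is tangent to $X$, the cubic form
\[\sum_{\nu<b}da_\nu(\tau)f_\nu+\sum_{i,j}\sigma_{ij}w_i\frac{\partial F_q}{\partial w_j}\]
vanishes on $X_q$.
Hence it is a constant multiple of $F_q=\frac13\sum_jw_j\,\partial F_q/\partial w_j$.
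By Lemma \ref{general} (b), $da_\nu(\tau)=0$ for all $\nu<b$.
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{precise}]
(1) The equation of $X$ is a section of $\eta+3G$.
It corresponds to a morphism $\OO(-3G)\to\mathcal{E}$ on $\PP^N\times\PP^s$.
By \eqref{sections}, the components of this morphism in $\OO^{\oplus(s+1)}$ are $f_0,\ldots,f_s$, so it vanishes nowhere by Lemma \ref{general} (a).
Its cokernel $\mathcal{Q}$ is therefore a vector bundle of rank $s+17$, and $X=\PP(\mathcal{Q})$.
Thus $X$ is smooth, connected and rational, of dimension $N+2s+16$ and Picard number three.
By \eqref{KP} and adjunction,
\[-K_X=(s+17)\eta+(N-27)H+(s-2)G.\]
The classes $\eta,H,G$ are nef, their sum is ample, and all three coefficients are positive.
Hence $X$ is Fano.

(2) Let $t$ be the section given by Proposition \ref{vertical} (2).
Using the decomposition $T_{P\times\PP^s}=T_P\oplus T_{\PP^s}$, we regard $t$ as a section of $S^mT_{P\times\PP^s}\otimes\OO(4H)$.
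Its restriction to $X$ is nonzero because $\pi$ is surjective.
On $P^\circ\times\PP^s$, the vector fields $\theta_v$ annihilate the equation of $X$.
Therefore $t|_X$ takes values in the subbundle $S^mT_X\otimes\OO(4H)$ on a dense open subset of $X$, and hence on all of $X$.

(3) Since $H^0(\PP^s,\OO(-3))=H^1(\PP^s,\OO(-3))=0$, the ideal sheaf sequence of $X$ gives $\pi_*\OO_X=\OO_P$.
Let $t\in H^0(X,S^mT_X)$. Applying $d\pi$, we obtain
\[\bar t\in H^0(X,\pi^*S^mT_P)=H^0(P,S^mT_P).\]
For $q\in P^{\circ\circ}$, we apply Lemma \ref{split} to the sequence \eqref{tangent}. Note that $\rho(t|_{X_q})=\bar t(q)$.
By Lemma \ref{split} (1) and Lemma \ref{KS}, we have $\bar t(q)\in S^m(\ker d\phi_q)$.
As $P^{\circ\circ}$ is dense, $\bar t$ is $\phi$-vertical.
Hence $\bar t=0$ by Proposition \ref{vertical} (1).

The map $\rho$ is injective by Theorem \ref{cubic} and Lemma \ref{split} (2).
It follows that $t|_{X_q}=0$ for all $q\in P^{\circ\circ}$, and so $t=0$.
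\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{Main1}]
The conditions \eqref{numbers} hold for $N\in\{28,29\}$ and all $s\geq7$.
For these values, $N+2s+16$ runs through all integers $n\geq58$.
The theorem follows from Theorem \ref{precise} and Lemma \ref{psef}.
\end{proof}

\begin{remark}
The conclusion cannot be restored by passing to an \'etale cover or by twisting with a numerically trivial line bundle, because $X$ and $\PP(T_X)$ are simply connected.
The class $c_1(\OO_{\PP(T_X)}(1))$ is a limit of effective classes, but no positive multiple of it is numerically equivalent to an effective divisor.
\end{remark}

\section{Rational examples in dimension at least three}\label{Rational}

The family of cubics was needed above to remove the tensors coming from the base.
If we drop the Fano condition, we can instead use a base that has no such tensors.
Let $Y$ be the blow-up of $\PP^2$ at sixteen distinct points.
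In this section $H$ denotes the class of a line, $B_1,\ldots,B_{16}$ are the exceptional curves, and
\[D=4H-B_1-\cdots-B_{16}.\]

\begin{proposition}\label{surface}
If the sixteen points are very general, then the following hold.

$(1)$ $H^0(Y,\OO(iD))=0$ for $i\neq0$, and $H^0(Y,\OO(iD+H))\neq0$ for $i\geq0$.

$(2)$ $\dim H^1(Y,\OO(iD))=2i-1$ for $i\geq1$.

$(3)$ $H^0(Y,S^kT_Y\otimes\OO(iD))=0$ for all $k\geq1$ and $i\in\mathbb{Z}$.
\end{proposition}

\begin{proof}
For $i<0$ we have $iD\cdot H<0$, and the rest of (1) is Corollary \ref{points}.
Since $D^2=0$ and $K_Y\cdot D=4$, we have $\chi(\OO(iD))=1-2i$.
For $i\geq1$, $H^0$ vanishes by (1) and $H^2$ vanishes because $(K_Y-iD)\cdot H<0$. This gives (2).

By semicontinuity, it suffices to prove (3) for one configuration of distinct points.
Take a smooth plane quartic $C$, and let $Y$ be the blow-up along a very general effective divisor $Z\subset C$ of degree $16$.
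We identify $C$ with its strict transform, which belongs to $|D|$.
Its normal bundle $M=\OO_C(4H-Z)$ has degree zero and is not torsion.
We claim that the sequence
\begin{equation}\label{normal}
0\longrightarrow T_C\longrightarrow T_Y|_C\longrightarrow M\longrightarrow0
\end{equation}
does not split.

The normal sequence of $C$ in $\PP^2$ does not split, since $T_{\PP^2}|_C$ is globally generated and $\deg T_C<0$.
By Serre duality, its extension class is a nonzero linear form $\varepsilon$ on $H^0(C,\OO_C(6H))$.
The sequence \eqref{normal} is the pull-back of this sequence by $M\to\OO_C(4H)$.
Its class is therefore the restriction of $\varepsilon$ to $H^0(C,\OO_C(6H-Z))$.
These spaces have dimension $6$ for all $Z$, and they form a vector bundle over $C^{16}$.
A section on which $\varepsilon$ does not vanish has $24$ zeros, so it lies in one of these spaces.
Thus the restriction of $\varepsilon$ is nonzero for some $Z$, and hence for general $Z$. This proves the claim.

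Now $S^kT_Y|_C\otimes M^j$ has a filtration with graded pieces $T_C^l\otimes M^{k-l+j}$, $0\leq l\leq k$.
These have no nonzero sections unless $l=0$ and $j=-k$.
For $j=-k$, we apply Lemma \ref{split} to \eqref{normal} tensored with $M^{-1}$.
Here $\rho$ is injective, and its image is zero by the claim.
Hence $H^0(C,S^kT_Y|_C\otimes M^j)=0$ for all $k\geq1$ and $j\in\mathbb{Z}$.
It follows that a section of $S^kT_Y\otimes\OO(iC)$ vanishes to infinite order along $C$, so it is zero.
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{Main2}]
Let $Y$ be as in Proposition \ref{surface}. Put $r=n-2$ and $L=\OO(rD)$.
By Proposition \ref{surface} (2), there are linearly independent classes $\varepsilon_1,\ldots,\varepsilon_r\in H^1(Y,L)$.
Consider the corresponding extensions and their fiber product
\[0\longrightarrow L\longrightarrow E_j\longrightarrow\OO_Y\longrightarrow0,\qquad X=\PP(E_1)\times_Y\cdots\times_Y\PP(E_r).\]
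Then $X$ is a rational projective manifold of dimension $n$, and
\[T_{X/Y}=T_1\oplus\cdots\oplus T_r,\qquad T_j=\OO_{\PP(E_j)}(2)\otimes L^{-1}.\]

The square of the inclusion $L\to E_1$ gives a nonzero morphism $L\to T_1\subset T_X$.
By Proposition \ref{surface} (1), $S^mT_X\otimes\OO(H)$ has a nonzero section for every $m$.
Hence $T_X$ is pseudo-effective.

For the vanishing, note that $S^mT_X$ has a filtration with graded pieces
\[T_1^{m_1}\otimes\cdots\otimes T_r^{m_r}\otimes S^kT_Y\qquad(m_1+\cdots+m_r+k=m).\]
The direct image of such a piece on $Y$ is $\mathcal{G}\otimes S^kT_Y$, where
\[\mathcal{G}=\bigotimes_{j=1}^r\bigl(S^{2m_j}E_j\otimes L^{-m_j}\bigr).\]
It suffices to show that these bundles have no nonzero sections.

The extensions induce a decreasing filtration $\mathcal{G}^i$ of $\mathcal{G}$ with $\mathcal{G}^i/\mathcal{G}^{i+1}=L^i\otimes U_i$.
Here $U_i$ is the vector space with basis
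\[t_1^{d_1}\cdots t_r^{d_r}\qquad\Bigl(0\leq d_j\leq2m_j,\quad\sum_j(m_j-d_j)=i\Bigr),\]
and $t_j$ stands for the section $1$ of $E_j/L$.
For $k\geq1$, the required vanishing follows from Proposition \ref{surface} (3).

Let $k=0$.
By Proposition \ref{surface} (1), a section of $\mathcal{G}$ lies in $\mathcal{G}^0$ and is determined by its image $q\in U_0$.
The computation in the proof of Lemma \ref{split} shows that the obstruction to lifting $q$ to $\mathcal{G}^0/\mathcal{G}^2$ is
\[\sum_{j=1}^r\varepsilon_j\otimes\frac{\partial q}{\partial t_j}\in H^1(Y,L)\otimes U_1.\]
This class is zero and the $\varepsilon_j$ are linearly independent, so all partial derivatives of $q$ vanish.
Since $q$ is homogeneous of degree $m\geq1$, we get $q=0$.
Therefore $H^0(X,S^mT_X)=0$.
\end{proof}

\end{document}
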